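\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\bc}{\mathbf c}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\title[Nondegenerate nodal solutions with maximal rank]{Nondegenerate Nodal Solutions of the Yamabe Equation with Maximal Rank: a Short Proof}
\author{Claude}
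\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Medina, Musso and Wei, the critical Yamabe equation in $\R^n$, $n\ge4$, has nodal solutions of arbitrarily large energy that are nondegenerate in the sense of Duyckaerts, Kenig and Merle, and that have maximal rank if $n=4$. We give a short self-contained proof based on energy estimates. It yields maximal rank in every dimension $n\geq4$.
\end{abstract}

\maketitle

\part*{Introduction}

We study the equation
\begin{equation}\label{prob}
-\Delta Q=\gamma|Q|^{p-1}Q\ \text{ in }\R^n,\qquad Q\in\mathcal D^{1,2}(\R^n),
\end{equation}
where $n\ge4$, $p=\frac{n+2}{n-2}$ and $\gamma=\frac{n(n-2)}4$. Its positive solutions are the translates and dilates of $(2/(1+|y|^2))^{(n-2)/2}$, see \cite{CGS}. Nodal solutions were first obtained by Ding \cite{D}. Later del Pino, Musso, Pacard and Pistoia \cite{dPMPP1,dPMPP2} built nodal solutions from one positive bubble and many negative ones, placed for instance along one or several circles.

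The equation is conformally invariant. Hence, for a solution $Q$, the kernel $\mathcal I_Q$ of $-\Delta-p\gamma|Q|^{p-1}$ in $\mathcal D^{1,2}(\R^n)$ contains the space
\[
\tilde{\mathcal I}_Q=\Big\{D_YQ:=Y\cdot\nabla Q+\tfrac{n-2}{2n}(\operatorname{div}Y)\,Q\ :\ Y\text{ a conformal Killing field}\Big\}.
\]
The fields $Y$ are spanned by the generators of translations, rotations, dilations and Kelvin-conjugated translations. They form a space of dimension
\[
\mathcal N=2n+1+\frac{n(n-1)}2=\frac{(n+1)(n+2)}2 .
\]
The following notion of nondegeneracy comes from the work of Duyckaerts, Kenig and Merle \cite{DKM} on the energy-critical wave equation.

\begin{definition}
A solution $Q\ne0$ is \emph{nondegenerate} if $\mathcal I_Q=\tilde{\mathcal I}_Q$. Its \emph{rank} is $\dim\tilde{\mathcal I}_Q$. A nondegenerate solution of rank $\mathcal N$ is called \emph{maximal}.
\end{definition}

Musso and Wei \cite{MW} gave the first nondegenerate nodal solutions. These have bubbles on one circle, and rank $3n$. Medina, Musso and Wei \cite{MMW} used two circles. Their main theorem says that for $n\ge4$ there are nondegenerate nodal solutions of arbitrarily large energy, which have rank $5(n-1)$ and so are maximal for $n=4$. Very recently Liu and Sun \cite{LiuSun} proved, for $n\geq 4$, the nondegeneracy of the double crowns of \cite{MM,LiSun}, whose rank is $4n-2$. All these proofs rest on weighted pointwise estimates and on an expansion of the individual entries of a large interaction matrix. By a different method, Neves and Pistoia \cite{NP} treated a solution with two nodal domains in large odd dimensions; it is not maximal.

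We prove the following statement. Its case $N=2$ contains the main theorem of \cite{MMW}.

\begin{theorem}\label{main}
Let $n\ge4$ and let $N$ be an integer with $1\le N\le\frac{n+1}2$. Then \eqref{prob} has a sequence of nodal solutions, with energy tending to infinity, which are nondegenerate and have rank
\[
r_N=n+1+N(2n+1-2N).
\]
For $N=\lfloor\frac{n+1}2\rfloor$, in particular for $n=4$ and $N=2$, these solutions are maximal.
\end{theorem}

The solutions are easiest to describe on the unit sphere $\Sn\subset\R^{n+1}$. Put
\[
s=n-2,\qquad f(y)=\gamma|y|^{p-1}y,\qquad P=-\Delta_{\Sn}+\gamma .
\]
Stereographic projection turns \eqref{prob} into
\begin{equation}\label{sphere}
Pu=f(u),\qquad u\in H:=H^1(\Sn),
\end{equation}
and preserves the energy, the kernel and the span of the functions $D_Yu$. Let $\Lambda_{\xi,\lambda}$ be the conformal map of $\Sn$ given by multiplication by $\lambda$ in stereographic coordinates centred at $\xi$. The constant $1$ solves \eqref{sphere}, and so do its conformal images, the bubbles
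\begin{equation}\label{bubble}
U_{\mu,\xi}(x)=|\Lambda_{\xi,1/\mu}'(x)|^{s/2}=\Big(\frac{4\mu}{4\mu^2+(1-\mu^2)|x-\xi|^2}\Big)^{s/2}.
\end{equation}
Write $x=(z_1,\dots,z_N,x')\in\C^N\times\R^{n+1-2N}$, and let $\cC_\alpha=\Sn\cap\{|z_\alpha|=1\}$ for $1\le\alpha\le N$. For a large integer $k$, let $\xi_1,\dots,\xi_{Nk}$ be the points of these $N$ great circles at which $z_\alpha^k=1$. Given $\tau\in[\frac12,2]$, define $m$ and $\mu$ by
\[
m=(4\mu)^{s/2}=\frac{\tau}{\sigma_k},\qquad \sigma_k=\sum_{q=1}^{k-1}|1-e^{2\pi\ii q/k}|^{-s}\asymp k^{s}.
\]
Thus $\mu\asymp k^{-2}$ and $km\asymp\delta:=k^{3-n}$. Our solutions have the form
\begin{equation}\label{ansatz}
u=W+\phi,\qquad W=1-S,\qquad S=\sum_{j=1}^{Nk}U_j,\qquad U_j=U_{\mu,\xi_j}.
\end{equation}

The difficulty is that the linearized operator has about $(n+1)Nk$ small eigenvalues, and many of them are far smaller than $\phi$. Our main device is to move $\phi$ along with the bubbles, by a diffeomorphism which is conformal near each $\xi_j$ and has bounded Lipschitz constant. After a change of variables the singular part of the solution does not move at all. The second variation can then be computed from the single estimate $\|\phi\|_{H^1}=o(\sqrt\delta)$. We finish by counting: we exhibit so many \emph{nonzero} small eigenvalues that at most $r_N$ can vanish.

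\begin{remark}
Configurations of bubbles on linked circles are due to \cite{dPMPP2}, and Part~\ref{part1} is an $H^1$ version of the reduction method of \cite{dPMPP1,dPMPP2}. In \cite{MMW} the two circles may carry different numbers of bubbles. We do not treat that case, since Theorem~\ref{main} does not need it: only continuous symmetries lower the rank.
\end{remark}

\begin{remark}
In \cite{MMW} maximal solutions are predicted in all even dimensions, and odd dimensions are left open. To our knowledge the existence of maximal solutions for $n\ge5$ is new. Our argument does not cover $n=3$.
\end{remark}

\begin{remark}
The Fourier analysis along a circle, and the function $g$ that appears in it, come from \cite{MW}; see also \cite{LiuSun}. The inequality for $g$ proved in the Appendix is a hypothesis in the arXiv version of \cite{MW}, and we claim no priority for it. Lemma~\ref{linear} uses IMS localization \cite{Si}. Variations of the domain are classical, and they underlie the local Pohozaev identities that were applied to nondegeneracy in \cite{GMPY}. No result of these papers is used below. We need only conformal invariance, the spectrum of $\Sn$, the inequalities of Sobolev and Hardy, and standard elliptic regularity.
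\end{remark}

Throughout, $H$ carries the inner product $(v,w)=\int vPw$, with norm $\|\cdot\|$ and dual norm $\|\cdot\|_{-1}$. We write $\langle v,w\rangle=\int v\bar w$ for the $L^2$ pairing. With $F(y)=\frac\gamma{p+1}|y|^{p+1}$, the energy and its Hessian are
\[
J(u)=\tfrac12\|u\|^2-\int F(u),\qquad L_u=P-f'(u).
\]
Eigenvalues of $L_u$ mean those of the self-adjoint operator $P^{-1}L_u$ on $H$, counted with multiplicity. The Hessian at $u=1$ is $L_\circ=-\Delta-n$, and its kernel $K_0$ consists of the linear functions. Since $P1=f(1)$,
\begin{equation}\label{shift}
J(1+v)=J(1)+\tfrac12\|v\|^2-\int\cF(v),\qquad \cF(y):=F(1+y)-F(1)-f(1)y .
\end{equation}
Let $\cG$ be the group of all orthogonal maps that preserve the set $\{\xi_j\}$, and $H_\cG$ the space of $\cG$-invariant functions. The group $\cG$ is transitive on the points $\xi_j$ and fixes no nonzero vector. The stabilizer of $\xi_j$ fixes no nonzero tangent vector at $\xi_j$. Constants depend only on $n$, and $o(\cdot)$ refers to $k\to\infty$, uniformly in all other parameters.

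Part~\ref{part1} constructs the solutions and Part~\ref{part2} determines their kernels.

\part{Construction of the solution}\label{part1}

\begin{theorem}\label{exist}
For all large $k$ there are $\tau=1+o(1)$ and $\phi\in H_\cG$ with $\|\phi\|=o(\sqrt\delta)$ such that $u=W+\phi$ solves \eqref{sphere}. This solution is of class $C^3$, changes sign, and has energy $J(u)=(Nk+1)J(1)+o(1)$.
\end{theorem}

\section{Size of the error}

Let $B_j=\{x\in\Sn:|x-\xi_j|<1/k\}$, $B=\bigcup_jB_j$ and $d(x)=\min_j|x-\xi_j|$. All errors will be measured by two weights,
\[
\omega=(1+kd)^{3-n},\qquad V=1+\sum_jU_j^{p-1}\one_{B_j}.
\]
Note that $U_j\ge1/C$ and $\omega\ge1/C$ on $B_j$.

\begin{lemma}\label{weights}
We have $V\le Cd^{-2}$ and
\begin{gather}
\sum_jU_j\one_{B_j^c}\le C\omega,\qquad \sum_jf(U_j)\one_{B_j^c}\le C\omega^p,\label{tail}\\
\int v^2d^{-2}\le C\|v\|^2\quad\text{for all }v\in H,\label{hardy}\\
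\int V\omega^2+\int\omega^p+\int_BS+\int\omega^pS=o(\delta).\label{small}
\end{gather}
Moreover there is a constant $\kappa>0$ such that, if $|h|+k^{-1}|\nabla h|\le C$ on $B_j$, then
\begin{equation}\label{dirac}
\int_{B_j}f(U_j)h=\kappa m\,\big(h(\xi_j)+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bubble}, $U_j^{p-1}\le C\mu^2(\mu+|x-\xi_j|)^{-4}$, which gives $V\le Cd^{-2}$. Off $B_j$ we have $U_j\le C(1+k|x-\xi_j|)^{-s}$. At most $C(1+kr)$ of the points lie within distance $r$ of $x$, and none if $r<d(x)$. A dyadic summation gives the first bound in \eqref{tail}, and the second follows from it.

Let $d_0\le d$ be the distance to $\bigcup_\alpha\cC_\alpha$. The circles have codimension $n-1\ge3$, so Hardy's inequality in the normal variables gives \eqref{hardy}. Next, $\omega/\delta\le d_0^{3-n}\in L^1$, while $\omega\le1$ and $\omega\to0$ almost everywhere. By dominated convergence, $\int\omega^q=o(\delta)$ for every $q>1$. Direct integration gives $\int_{B_j}(1+U_j+U_j^{p-1})\le Ck^{-n}\log k$. Together with \eqref{tail}, these two facts prove \eqref{small}.

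Finally, $\int f(U_j)=\gamma\int U_j=(\kappa+o(1))m$ with $\kappa=\gamma\int|x-\xi_j|^{-s}dx$. The region $|x-\xi_j|>k^{-3/2}$ contributes only $O(m\mu^2k^3)=o(m)$ to $\int f(U_j)$. This proves \eqref{dirac}.
\end{proof}

In particular $W=-U_j+O(1)$ on $B_j$, $W=1+O(\omega)$ off $B$, and $|W|^{p-1}\le CV$ everywhere.

\begin{prop}\label{error}
Let $Z=\partial_\tau S$. Then $\|Z\|^2\ge k/C$, $\|\partial_\tau Z\|\le Ck$, and
\begin{gather}
\|J'(W)\|_{-1}+\|L_WZ\|_{-1}=o(\sqrt\delta),\label{res}\\
J(W)=(Nk+1)J(1)+\kappa Nk\sigma_k^{-1}\big(\tau-\tfrac12\tau^2\big)+o(\delta).\label{energy}
\end{gather}
\end{prop}

\begin{proof}
The functions $Z_j=\partial_\tau U_j$ satisfy $|Z_j|\le CU_j$ and $PZ_j=f'(U_j)Z_j$. Therefore
\[
J'(W)=f(1)-\sum_jf(U_j)-f(W),\qquad L_WZ=\sum_j\big(f'(U_j)-f'(W)\big)Z_j .
\]
Both are $O(V\omega)$ pointwise, by \eqref{tail} and the mean value theorem. By the Cauchy--Schwarz inequality and \eqref{hardy}, $\|V\omega\|_{-1}^2\le C\int V\omega^2$. So \eqref{res} follows from \eqref{small}.

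Put $R_j=S-U_j$. By \eqref{tail} and \eqref{small},
\[
\|S\|^2=\sum_j\|U_j\|^2+\sum_j\int f(U_j)R_j=\sum_j\|U_j\|^2+\sum_j\int_{B_j}f(U_j)R_j+o(\delta).
\]
Off $B$ we have $\cF(-S)=O(\omega^2)$. On $B_j$,
\[
\cF(-S)=F(U_j)+f(U_j)(R_j-1)+O(V+S).
\]
Also $\sum_j\int_{B_j^c}F(U_j)\le C\int\omega^{p+1}$ and $J(U_j)=J(1)$. Thus \eqref{shift} gives
\[
J(W)=(Nk+1)J(1)+\sum_j\int_{B_j}f(U_j)\big(1-\tfrac12R_j\big)+o(\delta).
\]
On $B_j$ we have $R_j+k^{-1}|\nabla R_j|\le C$, and $R_j(\xi_j)=m\sigma_k+o(1)=\tau+o(1)$. Now \eqref{dirac} yields \eqref{energy}.

By conformal invariance $\|Z_j\|\asymp1$ and $\|\partial_\tau Z_j\|\le C$. Since $\sum_{i\ne j}|(Z_i,Z_j)|\le C\sum_j\int f(U_j)R_j=O(\delta)$, the bounds on $Z$ follow.
\end{proof}

\section{Correcting the approximation}

For each $\varepsilon>0$ we have $|f'(W+\phi)-f'(W)|\le\varepsilon V+C_\varepsilon|\phi|^{p-1}$. The inequalities of Hardy and Sobolev then show that, as operators from $H$ to its dual,
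\begin{equation}\label{cont}
\|L_W\|\le C,\qquad \|L_{W+\phi}-L_W\|\to0\ \text{ as }\|\phi\|\to0,\ \text{ uniformly in }k\text{ and }\tau.
\end{equation}

\begin{lemma}\label{linear}
There is $c_0\in(0,\frac12)$ such that for large $k$ the inequality $\|L_Wv\|_{-1}\ge2c_0\|v\|$ holds on a subspace $H^\sharp\subset H$ of codimension at most $(n+1)(Nk+1)$. The codimension of $H^\sharp\cap H_\cG$ in $H_\cG$ is at most one.
\end{lemma}

\begin{proof}
Set $U_0=1$. Each $L_{U_j}$ is conjugate to $L_\circ$ by an isometry of $H$. So its kernel $K_j$ has dimension $n+1$, and $\|w\|\le C\|L_{U_j}w\|_{-1}$ for $w\perp K_j$.

Choose logarithmic cutoffs $\eta_0,\dots,\eta_{Nk}$ with $\sum_j\eta_j^2=1$ and $|\nabla\eta_j|\le C/(d\log k)$. For $j\ge1$, we take $\eta_j$ to be a fixed function of $|x-\xi_j|$, equal to $1$ for $|x-\xi_j|\le k^{-7/4}$ and to $0$ for $|x-\xi_j|\ge k^{-3/2}$. At most two cutoffs are nonzero at any point. We claim that
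\[
|f'(W)-f'(U_j)|=o(1)\,d^{-2}\quad\text{on the support of }\eta_j .
\]
For $j\ge1$ this holds because $W=-(1+o(1))U_j$ there. For $j=0$, the left side is $O(\mu^2d^{-4})$ in $B$, where $d\ge k^{-7/4}$, and it is $O(\omega)=O(1/(kd))$ off $B$.

For $v,w_0,\dots,w_{Nk}\in H$ we have the identity
\begin{multline*}
\sum_j\langle L_{U_j}(\eta_jv),w_j\rangle=\Big\langle L_Wv,\sum_j\eta_jw_j\Big\rangle\\
+\sum_j\int\Big[\nabla\eta_j\cdot(v\nabla w_j-w_j\nabla v)+\big(f'(W)-f'(U_j)\big)\eta_jvw_j\Big].
\end{multline*}
Suppose $\sum_j\|w_j\|^2=1$. By \eqref{hardy}, $\|\sum_j\eta_jw_j\|\le C$ and the last sum is $o(\|v\|)$. Let $H^\sharp$ be the space of all $v$ with $\eta_jv\perp K_j$ for every $j\geq0$. For such $v$,
\[
\|v\|^2\le\sum_j\|\eta_jv\|^2\le C\sum_j\|L_{U_j}(\eta_jv)\|_{-1}^2\le C\|L_Wv\|_{-1}^2+o(\|v\|^2).
\]
This is the asserted inequality. For $v\in H_\cG$ the condition with $j=0$ is automatic, and the others are equivalent to the one with $j=1$. The stabilizer of $\xi_1$ fixes only the line $\R Z_1$ in $K_1$, so a single linear condition remains.
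\end{proof}

\begin{prop}\label{fixed}
For large $k$ there is a $C^1$ map $\tau\mapsto\phi\in H_\cG$ such that $(\phi,Z)=0$, $\|\phi\|=o(\sqrt\delta)$, and $J'(W+\phi)=\lambda PZ$ for some $\lambda\in\R$.
\end{prop}

\begin{proof}
By Lemma~\ref{linear}, $L_W$ has at most one eigenvalue in $(-2c_0,2c_0)$ on $H_\cG$. By \eqref{res} there is exactly one, and its unit eigenfunction is $\pm Z/\|Z\|+o(1)$. Consequently the compression of $P^{-1}L_W$ to $H_\cG\cap Z^\perp$ has a uniformly bounded inverse.

Write $J'(W+\phi)=J'(W)+L_W\phi+\mathcal R(\phi)$. By \eqref{cont}, $\mathcal R$ has a small Lipschitz constant on a small ball that does not depend on $k$. The contraction principle gives a unique solution $\phi$ of the projected equation in that ball, and $\|\phi\|\le C\|J'(W)\|_{-1}$. It is $C^1$ in $\tau$ by the implicit function theorem.
\end{proof}

\section{Proof of Theorem \ref{exist}}

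By \eqref{res} and \eqref{cont}, $J(W+\phi)=J(W)+o(\delta)$. By \eqref{energy}, this function of $\tau\in[\frac12,2]$ attains its maximum at an interior point $\tau=1+o(1)$. Differentiating there, and using $(\phi,Z)=0$, we get
\[
0=\lambda\,(Z,-Z+\partial_\tau\phi)=-\lambda\big(\|Z\|^2+(\partial_\tau Z,\phi)\big).
\]
The last bracket is at least $k/C-o(k)$. Hence $\lambda=0$, and $u$ solves \eqref{sphere}. It is $C^3$ by the Brezis--Kato lemma \cite{BK} and Schauder theory. It changes sign because it is close in $L^{p+1}$ to $1$ off $B$ and to $-U_j$ on $B_j$. Its energy is given by \eqref{energy}. \qed

\part{Nondegeneracy}\label{part2}

From now on $u=W+\phi$ is the solution given by Theorem~\ref{exist}, $L=L_u$, and $v=u-1=\phi-S$. Theorem~\ref{main} follows from the next result.

\begin{theorem}\label{nondeg}
For large $k$, the kernel of $L$ has dimension $r_N$ and consists of the functions $D_Yu$.
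\end{theorem}

We absorb $\phi$ into the weights by setting $V_*=V+|\phi|^{p-1}$ and $\omega_*=\omega+|\phi|$. Lemma~\ref{weights}, Sobolev's inequality and $\|\phi\|=o(\sqrt\delta)$ give
\begin{equation}\label{star}
\int V_*\omega_*^2=o(\delta),\qquad \|V_*\omega_*\|_{-1}=o(\sqrt\delta).
\end{equation}
We have $|f'(u)|\le CV_*$ everywhere, $|v|\le C\omega_*$ off $B$, and
\begin{equation}\label{core}
f(u)=-f(U_j)+O(V_*\omega_*^2),\qquad 1+|v|\le C(V_*\omega_*^2+S)\qquad\text{on }B_j.
\end{equation}

We now allow complex-valued functions. Let $H_0$ be the sum of the eigenspaces of $L$ with eigenvalues in $[-c_0,c_0]$, and let $\Pi$ be the orthogonal projection onto $H_0$. By Lemma~\ref{linear} and \eqref{cont},
\begin{equation}\label{dim}
\dim H_0\le(n+1)(Nk+1).
\end{equation}
Since $\|w-\Pi w\|\le c_0^{-1}\|Lw\|_{-1}$, we also have
\begin{equation}\label{proj}
\langle L\Pi w,\Pi w'\rangle=\langle Lw,w'\rangle+O\big(\|Lw\|_{-1}\|Lw'\|_{-1}\big).
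\end{equation}
Our aim is a lower bound for the rank of the form $\langle L\,\cdot,\cdot\rangle$ on $H_0$.

The subgroup $\Gamma=\Z_k^N$ of $\cG$, which rotates each $z_\alpha$ by multiples of $2\pi/k$, commutes with $L$ and $\Pi$. We write its characters additively, and denote by $\epsilon_\alpha$ the character of the function $z_\alpha$. The $2N(N-1)$ characters $\pm\epsilon_\alpha\pm\epsilon_{\alpha'}$ with $\alpha<\alpha'$ will be called \emph{exceptional}.

A \emph{motion} is a family $\bc=(a_j,b_j)_j$ with $a_j\in\R$ and $b_j\in T_{\xi_j}\Sn$. The group $\Gamma$ acts on motions by pull-back. We use the norm
\[
|\bc|=\max_j\big(|a_j|+|b_j|\big)+k\max\big\{|b_i-b_j|:\xi_i,\xi_j\text{ adjacent on a circle}\big\}.
\]
Let $m_j(t)=me^{ta_j}$, and let $\xi_j(t)$ be the geodesic through $\xi_j$ with velocity $b_j$. Dots denote derivatives at $t=0$. Define
\[
\cE(t)=\sum_jm_j(t)-\sideset{}{'}\sum_{i<j}\frac{m_i(t)m_j(t)}{|\xi_i(t)-\xi_j(t)|^{s}},\qquad \cQ(\bc)=\ddot\cE,
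\]
where the primed sum runs over pairs on the same circle. Then $\cQ$ is a $\Gamma$-invariant quadratic form. We extend it to a Hermitian form on complex motions.

The proof of Theorem~\ref{nondeg} rests on three facts.

\medskip\noindent\textbf{Fact 1.} On suitable test functions, the second variation is given by $\cQ$.

\begin{prop}\label{second}
There is a linear $\Gamma$-equivariant map $\bc\mapsto w_\bc\in H$ such that
\[
\|Lw_\bc\|_{-1}=o(\sqrt\delta)\,|\bc|,\qquad \langle Lw_\bc,w_{\bc'}\rangle=\kappa\cQ(\bc,\bc')+o(\delta)\,|\bc||\bc'| .
\]
\end{prop}

\noindent\textbf{Fact 2.} The form $\cQ$ is nondegenerate, apart from the $2n-1$ rotations of each circle.

\begin{prop}\label{model}
There is a family of $N[(n+1)k-(2n-1)]$ complex motions of norm at most $C$ on which the matrix of $\cQ$ is invertible, with inverse of operator norm $O(1/\delta)$. Each of these motions transforms by a non-exceptional character of $\Gamma$, and each character occurs at most $N(n+1)$ times.
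\end{prop}

\noindent\textbf{Fact 3.} Tilting one circle against another changes the energy at second order.

\begin{prop}\label{tilt}
For each exceptional character there is $w\in H$, transforming by that character, such that $\|Lw\|_{-1}\to0$ and $\langle Lw,w\rangle$ tends to a nonzero limit.
\end{prop}

\section{Proof of Proposition \ref{second}}

By linearity and polarization we may assume that $\bc'=\bc$ is real and $|\bc|\le1$.

\medskip\noindent\emph{Step 1: the deformation.}
The antisymmetric matrices $M_j=b_j\xi_j^T-\xi_jb_j^T$ satisfy $e^{tM_j}\xi_j=\xi_j(t)$. They are bounded, and adjacent ones differ by $O(1/k)$. Interpolate between adjacent $M_j$ with a partition of unity in the variable $\arg z_\alpha$, and multiply by a fixed cutoff in $|z_\alpha|$ supported near $\cC_\alpha$. This gives a smooth field $M(x)$ of antisymmetric matrices, linear and equivariant in $\bc$, with
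\[
M=M_j\ \text{ on }B_j,\qquad |M|+|\nabla M|\le C .
\]
Let $\chi_j=\chi_0(k|x-\xi_j|)$, where $\chi_0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\lambda_j(t)=e^{2ta_j/s}$. On the ball $|x-\xi_j|<2/k$ define
\[
\Phi_t(x)=e^{tM(x)}\Lambda_{\xi_j,\,\lambda_j(t\chi_j(x))}(x),\qquad \rho_t(x)=1+\chi_j(x)\big(|\Lambda'_{\xi_j,\lambda_j(t)}(x)|^{s/2}-1\big).
\]
Outside these disjoint balls put $\Phi_t(x)=e^{tM(x)}x$ and $\rho_t=1$.

The derivatives of $\Lambda_{\xi_j,\lambda}(x)$ in $\lambda$ vanish at $x=\xi_j$. So they are $O(1/k)$ on the support of $\chi_j$, which compensates for $|\nabla\chi_j|\le Ck$. Hence, for small $t$, $\Phi_t$ is a diffeomorphism and
\begin{equation}\label{lip}
|\partial_t^q\Phi_t|+|\nabla\partial_t^q\Phi_t|+|\partial_t^q\rho_t|+d\,|\nabla\partial_t^q\rho_t|\le C,\qquad q=0,1,2 .
\end{equation}
On each $B_j$ the map $\Phi_t$ is conformal and $\Jac\Phi_t=\rho_t^{p+1}$. Also $\Phi_t(\xi_j)=\xi_j(t)$ and $m\rho_t(\xi_j)=m_j(t)$.

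Let $T_t\psi=\rho_t\,\psi\circ\Phi_t$. For a function $\psi$ write $\psi_t=T_t^{-1}\psi$. Define
\[
U_{j,t}=U_{\lambda_j(t)\mu,\,\xi_j(t)},\qquad S_t=\sum_jU_{j,t},\qquad u_t=1-S_t+\phi_t,\qquad w_\bc=\dot u .
\]
Then $w_\bc$ is linear and equivariant in $\bc$. The curve $u_t$ is $C^2$ in $H$ because $\phi\in C^3$. Since $J'(u)=0$, we have for smooth real $\psi$
\begin{equation}\label{var}
\langle Lw_\bc,w_\bc\rangle=\frac{d^2}{dt^2}\Big|_{0}J(u_t),\qquad \langle Lw_\bc,\psi\rangle=\frac d{dt}\Big|_{0}J'(u_t)[\psi_t].
\end{equation}

\medskip\noindent\emph{Step 2: change of variables.}
Put
\[
\tilde U_{j,t}=T_tU_{j,t},\qquad e_{j,t}=\rho_t^{-p-1}\Jac\Phi_t\;f(\tilde U_{j,t}),\qquad \tilde R_{j,t}=\sum_{i\ne j}\tilde U_{i,t},\qquad \tilde v_t=\phi-\sum_j\tilde U_{j,t}.
\]
The key point is that, by conformality,
\[
\tilde U_{j,t}=U_j\quad\text{and}\quad e_{j,t}=f(U_j)\qquad\text{on }B_j,\text{ for all }t.
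\]
By \eqref{lip}, the first two $t$-derivatives of $|\Phi_t(x)-\Phi_t(\xi_j)|^2$ are $O(|x-\xi_j|^2)$. So \eqref{bubble} shows that, off $B_j$, the first two derivatives at $t=0$ of $\tilde U_{j,t}$ and $e_{j,t}$ are $O(U_j)$ and $O(f(U_j))$ respectively. By \eqref{tail},
\begin{equation}\label{dots}
|\dot{\tilde v}|+|\ddot{\tilde v}|\le C\omega,\qquad \sum_j\big(|\dot e_j|+|\ddot e_j|\big)\le C\omega^p .
\end{equation}
We use \eqref{shift} and substitute $\Phi_t(x)$ for the variable of integration. With $y_t=\tilde v_t/\rho_t$ this gives
\begin{align}
J(u_t)&=\text{const}+\tfrac12\|\phi_t\|^2-\sum_j\int e_{j,t}\,\phi+\tfrac12\sum_j\int e_{j,t}\tilde R_{j,t}-\int\cF(y_t)\Jac\Phi_t,\label{J0}\\
J'(u_t)[\psi_t]&=(\phi_t,\psi_t)-\sum_j\int e_{j,t}\,\psi-\int\cF'(y_t)\rho_t^{-1}\Jac\Phi_t\;\psi.\label{J1}
\end{align}
Under the same substitution, $(\phi_t,\psi_t)$ becomes the integral of a bilinear expression in $\phi/\rho_t$, $\psi/\rho_t$ and their gradients, whose coefficients depend only on the differential of $\Phi_t$. By \eqref{lip} and \eqref{hardy}, its first two derivatives are $O(\|\phi\|\|\psi\|)$.

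Off $B$ we have $|y_0|+|\dot y|+|\ddot y|\le C\omega_*$. Moreover $|\cF^{(q)}(y)|\le C(1+|y|^{p-1})|y|^{2-q}$ for $q=0,1,2$. On $B$, homogeneity gives
\begin{equation}\label{hom}
\begin{aligned}
\cF(y_t)\Jac\Phi_t&=F(\rho_t+\tilde v_t)-F(\rho_t)-f(\rho_t)\tilde v_t,\\
\cF'(y_t)\rho_t^{-1}\Jac\Phi_t&=f(\rho_t+\tilde v_t)-f(\rho_t).
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: the bound for $Lw_\bc$.}
Differentiate \eqref{J1} once. By Step 2, the last integrand has derivative $O(V_*\omega_*|\psi|)$, both on and off $B$. With \eqref{dots} and \eqref{star} we obtain
\[
|\langle Lw_\bc,\psi\rangle|\le C\|\phi\|\|\psi\|+C\int V_*\omega_*|\psi|=o(\sqrt\delta)\|\psi\| .
\]

\medskip\noindent\emph{Step 4: the second variation.}
Differentiate \eqref{J0} twice. The two terms after the constant contribute $O(\|\phi\|^2+\int\omega|\phi|)=o(\delta)$. The next term contributes
\[
\tfrac12\sum_j\int_{B_j}f(U_j)\ddot{\tilde R}_j+O\Big(\int\omega^pS\Big).
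\]
The second derivative of $\cF(y_t)\Jac\Phi_t$ is $O(V_*\omega_*^2)$ off $B$. On $B_j$ we have $\ddot{\tilde v}=-\ddot{\tilde R}_j$, so by \eqref{hom} and \eqref{core} it equals
\[
f(u)(\ddot\rho+\ddot{\tilde v})+O(V_*+|v|)=-f(U_j)(\ddot\rho-\ddot{\tilde R}_j)+O(V_*\omega_*^2+S).
\]
All remainders are $o(\delta)$ by \eqref{small} and \eqref{star}. Therefore
\[
\langle Lw_\bc,w_\bc\rangle=\sum_j\int_{B_j}f(U_j)\big(\ddot\rho-\tfrac12\ddot{\tilde R}_j\big)+o(\delta).
\]
On $B_j$ the derivatives of $\rho_t$ are bounded, and \eqref{bubble} gives $|\nabla\ddot{\tilde U}_i|\le CU_i/|x-\xi_i|\le CkU_i$ for $i\ne j$. So \eqref{dirac} applies, and
\[
\langle Lw_\bc,w_\bc\rangle=\kappa\,\frac{d^2}{dt^2}\Big|_0\sum_jm_j(t)\Big(1-\tfrac12\sum_{i\ne j}U_{i,t}(\xi_j(t))\Big)+o(\delta).
\]
By \eqref{bubble}, $U_{i,t}(\xi_j(t))$ equals $m_i(t)|\xi_i(t)-\xi_j(t)|^{-s}$ times a factor that differs from $1$ by $O(\mu^2k^2)$, together with two derivatives. Pairs on different circles contribute $O(k^2m^2)=o(\delta)$. Hence the right side is $\kappa\ddot\cE+o(\delta)$. \qed

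\section{Proof of Proposition \ref{model}}

The form $\cQ$ does not couple different circles, so we fix one circle $\cC_\alpha$. Label its points by their arguments $\theta_j=2\pi j/k$. Write $b_j=\vartheta_j\mathbf t_j+\nu_j$, where $\mathbf t_j$ is the unit tangent of $\cC_\alpha$ and $\nu_j$ lies in the $(n-1)$-dimensional space $\{z_\alpha=0\}$. With $\theta=\theta_j-\theta_i$,
\[
|\xi_i(t)-\xi_j(t)|^2=2-2\cos\big(\theta+t(\vartheta_j-\vartheta_i)\big)+t^2\big[(|\nu_i|^2+|\nu_j|^2)\cos\theta-2\nu_i\cdot\nu_j\big]+O(t^3).
\]
Let $h(\theta)=|2\sin\frac\theta2|^{-s}$ and $h_*(\theta)=|2\sin\frac\theta2|^{-s-2}$. Using $m\sigma_k=\tau$, we find
\begin{multline*}
\cQ=m(1-\tau)\sum_ja_j^2-m^2\sum_{i\ne j}\Big\{a_ia_jh+(a_i+a_j)(\vartheta_j-\vartheta_i)h'\\
+\tfrac12(\vartheta_j-\vartheta_i)^2h''+s\big(\nu_i\cdot\nu_j-|\nu_i|^2\cos\theta\big)h_*\Big\}.
\end{multline*}
Let $\mathbf e$ run through an orthonormal basis of the complexification of $\{z_\alpha=0\}$ made of eigenvectors of $\Gamma$. For $-k/2<\ell\le k/2$ we take the following motions, in which the components not listed are zero:
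\[
\text{(i) }a_j=e^{\ii\ell\theta_j};\qquad
\text{(ii) }\vartheta_j=\frac{e^{\ii\ell\theta_j}}{\ii\ell}\ \ (\ell\ne0);\qquad
\text{(iii) }\nu_j=\frac{e^{\ii\ell\theta_j}}{\sqrt{1+\ell^2}}\,\mathbf e\ \ (\ell\ne\pm1).
\]
They have bounded norms, and there are $k+(k-1)+(n-1)(k-2)=(n+1)k-(2n-1)$ of them.

Types (i) and (ii) have the character $\ell\epsilon_\alpha$. Type (iii) has the character $\ell\epsilon_\alpha$ or $\ell\epsilon_\alpha\pm\epsilon_{\alpha'}$ with $\alpha'\ne\alpha$, and here $\ell\ne\pm1$. So no exceptional character occurs. A character determines $\ell$, so it occurs at most $n+1$ times for each circle.

On these motions $\cQ$ couples only types (i) and (ii) with the same $\ell$. The term containing $1-\tau$ is $o(\delta)$. Up to this term, the $2\times2$ block of (i) and (ii), and the diagonal entry of (iii), are $-km^2$ times
\[
\sum_\theta\begin{pmatrix}h\cos\ell\theta& h'\,\dfrac{\sin\ell\theta}{\ell}\\[2mm] h'\,\dfrac{\sin\ell\theta}{\ell}& h''\,\dfrac{1-\cos\ell\theta}{\ell^2}\end{pmatrix}
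\qquad\text{and}\qquad s\sum_\theta h_*\,\frac{\cos\ell\theta-\cos\theta}{1+\ell^2}.
\]
Here $\theta=2\pi q/k$ with $-k/2<q\le k/2$ and $q\ne0$. For $\ell=0$ only the upper left entry of the block is present.

Every summand is $O(k^s|q|^{-s})$, uniformly in $\ell$. As $\theta\downarrow0$ we have $\theta^sh\to1$, $\theta^{s+1}h'\to-s$, $\theta^{s+2}h''\to s(s+1)$ and $\theta^{s+2}h_*\to1$. Set
\[
x=\frac{2\pi\ell}k\in[-\pi,\pi],\qquad g(x)=\sum_{q\ge1}\frac{1-\cos qx}{q^{n}} .
\]
By dominated convergence, the two sums divided by $2(k/2\pi)^s$ are equal, up to $o(1)$ uniformly in $\ell$, to
\[
\mathbb M(x)=\begin{pmatrix}g''&-sg'/x\\-sg'/x&s(s+1)g/x^2\end{pmatrix}
\qquad\text{and}\qquad \frac s{1+\ell^2}\Big(\frac{\zeta(s)}2-\ell^2\,\frac{g(x)}{x^2}\Big).
\]
By Lemma~\ref{det} in the Appendix, $\mathbb M(x)^{-1}$ is bounded on $[-\pi,\pi]$. Also $g''(0)=\zeta(s)\ne0$, which covers $\ell=0$.

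The function $g(x)/x^2$ is continuous and positive on $[-\pi,\pi]$, with value $\zeta(s)/2$ at $0$. So the second expression is bounded away from zero when $|\ell|$ is large. For bounded $\ell$ it tends to $\frac{s\zeta(s)}2\,\frac{1-\ell^2}{1+\ell^2}$, which is nonzero for $\ell\ne\pm1$. Since $km^2k^s\asymp\delta$, every block has an inverse of size $O(1/\delta)$. \qed

\section{Proof of Proposition \ref{tilt}}

\noindent\emph{Step 1: the solution away from the circles.}
Let $\pi_\alpha$ be the uniform probability measure on $\cC_\alpha$. It annihilates $K_0$, so there is a unique $G_\alpha\in L^1$ with $L_\circ G_\alpha=\pi_\alpha$ and $\langle G_\alpha,K_0\rangle=0$. By symmetry $G_\alpha=G(|z_\alpha|^2)$. Since $G_\alpha$ is real analytic off $\cC_\alpha$, the function $G$ is analytic on $[0,1)$, and it satisfies
\[
4y(1-y)G''+\big(4-2(n+1)y\big)G'+nG=0 .
\]
If $G(0)=0$, this equation forces all Taylor coefficients at $0$ to vanish. Then $G_\alpha=0$, which is absurd. Hence
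\begin{equation}\label{Gprime}
G'(0)=-\tfrac n4G(0)\ne0 .
\end{equation}

We claim that
\begin{equation}\label{far}
\hat v:=-\frac{v}{\kappa km}\longrightarrow\sum_\alpha G_\alpha\quad\text{in }C^2_{\rm loc}\Big(\Sn\setminus\bigcup_\alpha\cC_\alpha\Big).
\end{equation}
Indeed, $L_\circ v=f(1+v)-f(1)-f'(1)v$. The right side is $O(V_*\omega_*^2)$ off $B$. On $B_j$ it is $-f(U_j)+O(V_*\omega_*^2+S)$, by \eqref{core}. So \eqref{star}, \eqref{small} and \eqref{dirac} show that $L_\circ\hat v$ is bounded in $L^1$ and tends weakly to $\sum_\alpha\pi_\alpha$. Since $\hat v$ is $\cG$-invariant, it is orthogonal to $K_0$. It follows that $\hat v\to\sum_\alpha G_\alpha$ in $L^1$.

Moreover, $v$ solves a linear equation $Pv=q_kv$ with $|q_k|\le C(1+|v|^{p-1})$. Away from the circles, $|v|^{p-1}\to0$ in $L^{n/2}_{\rm loc}$. The Brezis--Kato iteration \cite{BK} therefore bounds $v$, and hence $q_k$, locally uniformly there. Interior estimates then bound $\hat v$ in $C^1_{\rm loc}$ by its $L^1$ norm. So $f(1+v)-f(1)$ is $O(km)$ in $C^1_{\rm loc}$, and $\hat v$ is bounded in $C^{2,1/2}_{\rm loc}$. This proves \eqref{far}.

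\medskip\noindent\emph{Step 2: the test function.}
The group $\cG$ contains the permutations and the complex conjugations of the $z_\alpha$. So it is enough to treat the character $\epsilon_1+\epsilon_2$. The vector field
\[
X=z_1\partial_{\bar z_2}-z_2\partial_{\bar z_1}
\]
is a complex combination of generators of rotations. Thus $L(X\hat v)=0$, and $X$ is divergence free and commutes with $L_\circ$. It maps $\Gamma$-invariant functions to functions with character $\epsilon_1+\epsilon_2$. Note that $XG_\alpha=0$ for $\alpha\ge3$.

Let $\chi$ be a fixed smooth function of $|z_1|^2$, equal to $1$ near $\cC_1$ and to $0$ near $\{z_1=0\}$. Put
\[
\psi=\chi\,XG_2-(1-\chi)\,XG_1,\qquad w=\chi\,X\hat v-\psi .
\]
The function $\psi$ is smooth on $\Sn$ and independent of $k$. By \eqref{far},
\[
L(\chi X\hat v)=[P,\chi]X\hat v\longrightarrow[P,\chi]X(G_1+G_2)=L_\circ\psi\quad\text{uniformly}.
\]
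Since $|f'(u)-f'(1)|\le CV_*\omega_*$, \eqref{star} gives $\|L\psi-L_\circ\psi\|_{-1}\to0$. Hence $\|Lw\|_{-1}\to0$.

The function $L(\chi X\hat v)$ is supported in the support of $\nabla\chi$, and on that set $w\to XG_1$ uniformly. Therefore
\[
\langle Lw,w\rangle=\langle w,L(\chi X\hat v)\rangle-\langle Lw,\psi\rangle\longrightarrow\int XG_1\,L_\circ\bar\psi=-\int G_1\,L_\circ X\bar\psi=-\int X\bar\psi\,d\pi_1 .
\]
Near $\cC_1$ we have $\bar\psi=G'(|z_2|^2)\,\bar z_1\bar z_2$, so $X\bar\psi=G'(0)$ on $\cC_1$. The limit is $-G'(0)$, which is nonzero by \eqref{Gprime}. \qed

\section{Conclusion of the proof}

\noindent\emph{The kernel has dimension at most $r_N$.}
Consider the functions $\Pi w_\bc$, for the motions $\bc$ of Proposition~\ref{model}, together with the $2N(N-1)$ functions $\Pi w$ given by Proposition~\ref{tilt}. The matrix of the form $\langle L\,\cdot,\cdot\rangle$ on this family splits into blocks, one for each character of $\Gamma$.

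A non-exceptional block has size at most $N(n+1)$. By \eqref{proj} and Proposition~\ref{second}, it differs by $o(\delta)$ from the corresponding block of $\kappa\cQ$. So it is invertible by Proposition~\ref{model}. An exceptional block has a single entry, which is nonzero by \eqref{proj} and Proposition~\ref{tilt}.

Hence the rank of the form on $H_0$ is at least the size of the family. The null space of the form on $H_0$ is $\ker L$, so \eqref{dim} gives
\[
\dim\ker L\le(n+1)(Nk+1)-N\big[(n+1)k-(2n-1)\big]-2N(N-1)=r_N .
\]

\medskip\noindent\emph{The functions $D_Yu$ span at least $r_N$ dimensions.}
A conformal Killing field on $\Sn$ has the form $Y=\nabla l+Ax$, with $l\in K_0$ and $A$ antisymmetric. Consider the fields for which the block of $A$ mapping $x'$ to $x'$ vanishes. They form a space of dimension
\[
n+1+\binom{n+1}2-\binom{n+1-2N}2=r_N .
\]
We show that $Y\mapsto D_Yu$ is injective on this space. Suppose that $D_Yu=0$, multiply by $l$, and integrate by parts. The term containing $A$ drops out, because $u$ is orthogonal to $K_0$. Since $u\to1$ in $L^1$ and $D_{\nabla l}1=-\frac s2l$, we get $(-\frac s2+o(1))\int l^2=0$. Thus $l=0$, and $u\circ e^{tA}=u$ for all $t$.

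If $A\ne0$, normalize it so that $|A|=1$. By the condition on its blocks, $|A\xi_j|\ge1/C$ for some $j$. Hence $|e^{tA}\xi_j-\xi_j|=1/k$ for some $t$. The integrals of $|u|^{p+1}$ over the balls of radius $1/(2k)$ about $\xi_j$ and about $e^{tA}\xi_j$ are then equal. But the first tends to $|\Sn|$, while the second tends to $0$, because $W$ is bounded on that ball and $\|\phi\|\to0$. This contradiction shows that $Y=0$.

\medskip
All the functions $D_Yu$ lie in $\ker L$, so the two bounds prove Theorem~\ref{nondeg}. Finally, $r_N=\mathcal N$ when $2N$ equals $n$ or $n+1$. Together with Theorem~\ref{exist}, this proves Theorem~\ref{main}. \qed

\section{Appendix}

\begin{lemma}\label{det}
The matrix $\mathbb M(x)$ extends continuously to $[-\pi,\pi]$, and its determinant is negative there.
\end{lemma}

\begin{proof}
The function $g$ is even, of class $C^2$, and positive on $(0,\pi]$. It satisfies $g(0)=g'(0)=0$ and $g''(0)=\zeta(s)$. So $\mathbb M$ is even and continuous, and $\det\mathbb M(0)=\frac12s(1-s)\zeta(s)^2<0$.

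Inserting $q^{-s}=\frac1{(s-1)!}\int_0^\infty t^{s-1}e^{-qt}\,dt$ and summing the geometric series, we get
\[
g''(x)=\sum_{q\ge1}\frac{\cos qx}{q^s}=\frac1{2(s-1)!}\int_0^\infty t^{s-1}\Big(\frac{\sinh t}{\cosh t-\cos x}-1\Big)dt .
\]
Thus $g'''<0$ on $(0,\pi)$. The function $g'^2-2gg''$ vanishes at $0$ and has derivative $-2gg'''>0$, so it is positive on $(0,\pi]$. On this interval
\[
\frac{x^2}s\det\mathbb M=(s+1)gg''-sg'^2=-\frac{s+1}2\big(g'^2-2gg''\big)-\frac{s-1}2\,g'^2<0 .\qedhere
\]
\end{proof}

\end{document}
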